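# The universal invariant of the alternating groups

Claude

*Autonomous unpublished manuscript*

In [Se 24], Serre determined the invariants of $A_n$-torsors with values in mod 2 Galois cohomology and in the Witt ring, in characteristic $\ne2$. We remove the restrictions on the coefficients and on the characteristic, by showing that $A_n$ has a *universal* invariant. It takes its values in
$$\mathbf I^2\oplus\mathbf I^4\oplus\dots\oplus\mathbf I^{2[n/4]}\oplus\mathcal H^{[n/3]}(\mathbb Z/3).$$
The powers of the fundamental ideal $\mathbf I$ are to be omitted in characteristic 2, and the last term in characteristic 3 or when $n\equiv2 \pmod 3$. Every normalized invariant with values in a strictly $\mathbb A^1$-invariant sheaf is obtained from this one by a unique morphism of sheaves. This applies to cohomology with coefficients in any finite Galois module of order prime to the characteristic, to cycle modules, to Milnor–Witt K-theory, and also to coefficients having no transfers.

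§1 collects what we need about such sheaves. §2 constructs the universal invariant and states the results (Theorems 2.4.1 and 2.4.2). They are proved in §§3, 4, by means of a detection theorem involving two elementary abelian subgroups, one for the prime 2 and one for the prime 3.

§5 deals with $p$-primary cohomology in characteristic $p$, which is not $\mathbb A^1$-invariant. There we obtain the invariants of every finite group over every field. Totaro [To 22] treated mod $p$ coefficients over perfect fields, as well as $S_n$ and $\mathbb Z/p$ over any field, and asked what happens in general.

An Appendix proves a descent statement used in §4.

Apart from [Se 24], the closest earlier work is that of Bogomolov and Böhning [BB 14], who computed the stable cohomology of $A_n$ over $\mathbb C$ modulo odd primes; the mod 3 class used below appears there. For torsion cycle modules, the case of $S_n$ is in [DP 21], and a splitting principle for reflection groups is in [GH 22]. Merkurjev [Me 20] proved that $BA_n$ is $\ell$-retract rational for every prime $\ell$.

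We use one recent preprint, the solution of Noether's problem for $A_n$ by Scavia, Tschinkel and Zhang [STZ 26]. It enters only at the end of §3.6, and is not needed when the coefficient sheaf is a contraction (§1.1). In particular it is not needed for any of the classical theories named above.

*Conventions.* The field $k$ is perfect, $G$ and $G'$ are finite groups, and $\ell$ is a prime. We write $A[x]$ for the kernel of $x$ on a module $A$.

## §1. Background and complements

### 1.1. Sheaves

By a *sheaf* we mean a Nisnevich sheaf of abelian groups $M$ on smooth $k$-schemes which is strictly $\mathbb A^1$-invariant: $H^i(X,M)=H^i(X\times\mathbb A^1,M)$ for all $i$ and $X$. Taking direct limits, one evaluates $M$ on the extensions $K$ of $k$, on smooth $K$-schemes, and on their local rings and henselizations. The discrete valuation rings considered below are of this kind.

Examples are the unramified sheaves $\mathbf K_j^{MW}$, $\mathbf K_j^M$, $\mathbf W$, $\mathbf I^j$, the sheaves $\mathcal H^j(\mathcal C)$ given by Galois cohomology prime to the characteristic, and those attached to the cycle modules of [Ro 96].

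The general facts in §§1.1, 1.2 are due to Morel [Mo 12, chap. 2, 3, 5, 6].

(1.1.1) Kernels, images and cokernels, computed in the Nisnevich topology, are sheaves in our sense. So is $M^F:X\mapsto M(X\times_kF)$, for any extension $F/k$.

(1.1.2) If $X$ is smooth and irreducible with function field $K$, then $M(X)\to M(K)$ is injective, and its image is the intersection of the $M(\mathcal O_{X,x})$ for $x$ of codimension 1. In particular $M(K)\to M(K(t))$ is injective.

(1.1.3) A morphism of sheaves amounts to a natural family of homomorphisms on fields which, for every discrete valuation ring $R$, respects the sections over $R$ and their specializations to the residue field.

The *contraction* $M_{-1}$ of $M$ is the sheaf $X\mapsto\ker(M(X\times\mathbb G_m)\to M(X\times1))$. Iterating gives $M_{-j}$. All the examples above are contractions.

### 1.2. Symbols and residues

For $j\geq1$ one has

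(1.2.1) $\quad\operatorname{Hom}(\mathbf K_j^{MW},M)=M_{-j}(k).$

The value of $\beta\in M_{-j}(k)\subset M(\mathbb G_m^j)$ at $(x_1,\dots,x_j)$ is $[x_1]\cdots[x_j]\beta$. The same holds over a smooth base, and this makes $M_{-j}$ a module over $\mathbf K_0^{MW}$.

Put $e_\epsilon=\sum_{i=0}^{e-1}\langle(-1)^i\rangle$ for $e\ge1$. Then

(1.2.2) $\quad[xy]=[x]+\langle x\rangle[y],\quad[x^e]=e_\epsilon[x],\quad[x^{-1}]=-\langle-1\rangle[x],\quad(ef)_\epsilon=e_\epsilon f_\epsilon.$

If $\ell\neq\operatorname{char}k$ and $j\ge1$, one has

(1.2.3) $\quad\mathbf K_j^{MW}/2_\epsilon=\mathbf I^j\ \ (\ell=2),\qquad\mathbf K_j^{MW}/\ell_\epsilon=\mathbf K_j^M/\ell\ \ (\ell\text{ odd}).$

The first isomorphism sends $[x_1]\cdots[x_j]$ to $\prod(\langle x_i\rangle-1)$; see [Mo 04], [GSZ 16]. The second follows from $\mathbf K_*^{MW}/\eta=\mathbf K_*^M$ and $\eta\,\ell_\epsilon=\eta$. We also use the isomorphisms $\mathbf I^j/\mathbf I^{j+1}=\mathcal H^j(\mathbb Z/2)$ of [OVV 07] and $\mathbf K_j^M/\ell=\mathcal H^j(\mu_\ell^{\otimes j})$ of [Vo 11].

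Let $R$ be a discrete valuation ring, with fraction field $K$, residue field $\kappa$ and uniformizer $\pi$. There is an exact sequence
$$0\to M(R)\to M(K)\xrightarrow{\ \partial\ }M_{-1}(\kappa)\to0,$$
compatible with henselization, and $\partial([\pi]\beta)=\bar\beta$ for $\beta\in M_{-1}(R)$.

Let $R_1\supset R$ be another such ring, with residue field $\kappa_1$ and uniformizer $\pi_1$. If $\pi=u\pi_1^e$ with $u$ a unit and $e\geq1$, then

(1.2.4) $\quad\partial_1(\alpha)=\langle\bar u\rangle\,e_\epsilon\,\partial(\alpha)_{\kappa_1}\quad$ for $\alpha\in M(K)$.

Indeed, after henselization one can write $\alpha=\alpha_0+[\pi]\beta$ with $\alpha_0\in M(R)$ and $\beta\in M_{-1}(R)$, and (1.2.2) applies.

### 1.3. Invariants

Let $F$ be an extension of $k$. We denote by $\operatorname{Inv}_F(G,M)$ the group of natural families of maps $H^1(K,G)\to M(K)$, where $K$ runs over the extensions of $F$.

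An invariant is *normalized* if it is $0$ on the trivial torsor. It *vanishes on a subgroup* if it is $0$ on all torsors induced from that subgroup. The restriction of an invariant to a subgroup is fixed by the normalizer of that subgroup.

Let $V$ be a faithful representation of $G$ over $k$, and let $U\subset V$ be the open set where $G$ acts freely. The *generic torsor* is the one given by $F(V)/F(V)^G$. The following is an adaptation of an argument of Totaro (Appendix C of [Se 03]).

**Proposition 1.3.1.** (a) *An invariant is determined by its value $\alpha$ on the generic torsor.*

(b) *If $V-U$ has codimension $\geq2$, this identifies $\operatorname{Inv}_F(G,M)$ with $M((U/G)_F)$. Every invariant extends to torsors over schemes smooth over an extension of $F$, compatibly with pull-back.*

*Proof.* (a) Let $T$ be a torsor over $K$. The twist ${}^TV$ is a $K$-vector space. Over its function field, $T$ is isomorphic to the generic torsor. Now apply (1.1.2).

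(b) Let $p_1,p_2$ be the projections from $((U\times U)/G)_F$ to $(U/G)_F$. We have $p_1^*\alpha=p_2^*\alpha$. Let $x$ be a point of codimension 1, and let $y$ be the generic point of $p_1^{-1}(x)$. Since $p_2(y)$ is the generic point, $p_1^*\alpha$ has no residue at $y$. The extension $\kappa(y)/\kappa(x)$ is purely transcendental, so (1.2.4) shows that $\alpha$ has no residue at $x$. Thus $\alpha\in M((U/G)_F)$.

Conversely, let $\alpha\in M((U/G)_F)$ and let $T$ be a torsor over $X$. The twist ${}^TU$ is the complement of a closed set of codimension $\ge2$ in a vector bundle over $X$, so $M({}^TU)=M(X)$. Pulling back $\alpha$ by ${}^TU\to(U/G)_F$ gives an element $a(T)\in M(X)$, natural in $(X,T)$. Restriction to the diagonal of $(U\times U)/G$ shows that $a(U)=\alpha$.

**Corollary 1.3.2.** $\operatorname{Inv}_F(G,M)=\operatorname{Inv}_k(G,M^F)$.

### 1.4. Elementary abelian groups

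Suppose that $\ell\ne\operatorname{char}k$ and $\mu_\ell\subset k$. A torsor under $\mu_\ell^s$ is given by $x=(x_1,\dots,x_s)\in(K^\times)^s$. For $S\subset\{1,\dots,s\}$, let $[x_S]$ be the ordered product of the $[x_i]$, $i\in S$.

**Proposition 1.4.1.** *Every normalized invariant $a$ of $\mu_\ell^s$ can be written uniquely as*
$$a(x)=\sum_{S\neq\emptyset}f_S([x_S]),\qquad f_S\in\operatorname{Hom}(\mathbf K^{MW}_{|S|}/\ell_\epsilon,M).$$

*Proof.* Evaluate $a$ on the Kummer torsor over $\mathbb G_m^s$. We have $M(\mathbb G_m^s)=\bigoplus_SM_{-|S|}(k)$, so (1.2.1) gives a unique expansion with $f_S\in\operatorname{Hom}(\mathbf K^{MW}_{|S|},M)$. The substitutions $x_i\mapsto x_i^\ell$ and $x_i\mapsto1$ give the same torsor. By (1.2.2) and uniqueness, $f_S\circ\ell_\epsilon=0$ whenever $i\in S$.

### 1.5. Extensions of coprime degrees

**Lemma 1.5.1.** *If $\beta\in M_{-1}(K)$ becomes $0$ in an extension $L$ of finite degree $d$, then $d_\epsilon\beta=0$.*

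*Proof.* By (1.2.2) and induction we may assume that $L=K[t]/(P)$, with $P$ monic. The element $[P(t)]\beta$ of $M(K(t))$ has no residue on the affine line, since its residue at $P$ is $\beta_L$. It therefore lies in $M(\mathbb A^1_K)=M(K)$, and its residue at infinity is $0$. By (1.2.2), that residue is $-\langle-1\rangle d_\epsilon\beta$.

**Proposition 1.5.2.** *Let $\alpha\in M(K)$. Suppose that, for every prime $\ell$, $\alpha$ becomes $0$ in a finite separable extension of degree prime to $\ell$.*

(a) *If $M$ is a contraction, then $\alpha=0$.*

(b) *If $K$ is the function field of a smooth $k$-variety $X$, then $\alpha\in M(X)$.*

*Proof.* If a family of integers $d$ has gcd 1, the elements $d_\epsilon$ generate the unit ideal of $\mathbb Z[z]/(z^2-1)$, where $z$ stands for $\langle-1\rangle$. Indeed, a maximal ideal contains $z-1$ or $z+1$. The image of $d_\epsilon$ modulo $z-1$ is $d$, and its image modulo $z+1$ is $1$ when $d$ is odd. Together with Lemma 1.5.1, this gives (a).

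For (b), let $\beta$ be the residue of $\alpha$ at a point of codimension 1. Let $L/K$ be a separable extension of degree prime to $\ell$ which kills $\alpha$. Some extension of the valuation to $L$ has ramification index $e$ and residue degree $f$ prime to $\ell$. By (1.2.4) and Lemma 1.5.1, $(ef)_\epsilon\beta=0$. Letting $\ell$ vary, we get $\beta=0$.

## §2. Invariants of $A_n$: constructions and statements

From now on $n\ge3$, $m=[n/4]$ and $r=[n/3]$.

### 2.1. The subgroups $E$ and $C_\ell$

Choose $m$ disjoint subsets of $\{1,\dots,n\}$ with four elements, and let $E=E_1\times\dots\times E_m$ be the product of the corresponding Klein four-groups.

For $\ell$ odd, let $C_\ell$ be a subgroup generated by $[n/\ell]$ disjoint $\ell$-cycles. We write $C=C_3=(\mathbb Z/3)^r$, and $\chi_1,\dots,\chi_r\in H^1(C,\mathbb Z/3)$ for the projections.

### 2.2. The invariants $\phi_d$

Suppose that $\operatorname{char}k\ne2$. Let $q$ be the trace form of the étale algebra of rank $n$ attached to an $A_n$-torsor. Put $z=t/(1+t)^2$, so that $\mathbb Z[[t]]=\mathbb Z[[z]]$, and define $\phi_d$ by
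$$(1+t)^{-n}\sum_i\lambda^i(q)\,t^i=\sum_{d\ge0}\phi_d\,z^d.$$
Thus $\phi_d$ is the sum of $\lambda^d(q)$ and of an integral combination of the $\lambda^i(q)$ with $i<d$. We view it as an invariant with values in $\mathbf W$. It is normalized if $d\ge1$. (Operations of a similar kind are studied in [Ga 20].)

An $E$-torsor is given by pairs $(x_i,y_i)$, $1\le i\le m$. Its trace form is $n-4m+\sum q_i$, with $q_i=\langle1,x_i,y_i,x_iy_i\rangle$. Put $X_i=\langle x_i\rangle-1$ and $Y_i=\langle y_i\rangle-1$. Then
$$\pi_i:=q_i-4=2X_i+2Y_i+X_iY_i$$
lies in $I^2$. As in [Se 24, §5], one has $\lambda^2q_i=2q_i-2$, $\lambda^3q_i=q_i$ and $\lambda^4q_i=1$. Hence $\sum_j\lambda^j(q_i)t^j=(1+t)^4(1+\pi_iz)$, and

(2.2.1) $\quad\phi_d|_E=e_d(\pi_1,\dots,\pi_m),$

where $e_d$ is the $d$-th elementary symmetric function.

For $d\geq1$, $\phi_d$ vanishes on $C$. Indeed, a $C$-torsor splits in an extension of odd degree, and such an extension is injective on Witt rings.

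We shall see in §4.1 that *$\phi_d$ takes its values in $\mathbf I^{2d}$.*

### 2.3. The invariant $\theta$

**Proposition 2.3.1.** *If $n=3r$ or $3r+1$, there is a class $\theta\in H^r(A_n,\mathbb Z/3)$ whose restriction to $C$ is $\chi_1\cdots\chi_r$.*

*Proof.* Let $\Sigma$ be $\mathbb Z/3$ with $S_n$ acting by the signature. Let $H=S_3^r\rtimes S_r$ be the stabilizer in $S_n$ of the partition into $C$-orbits.

We have $H^0(S_3,\Sigma)=0$ and $H^1(S_3,\Sigma)=H^1(A_3,\mathbb Z/3)$. By the Künneth formula, $H^i(S_3^r,\Sigma)=0$ for $i<r$, and $H^r(S_3^r,\Sigma)$ is a line, spanned by a class restricting to $\chi_1\cdots\chi_r$. The exchange of two triples is an odd permutation, and it changes the sign of $\chi_1\cdots\chi_r$. So $S_r$ acts trivially on this line. By inflation–restriction, the class extends to $H$. Let $\theta$ be its corestriction to $S_n$, restricted to $A_n$.

We compute $\theta|_C$ by the double coset formula. A 3-cycle which preserves a partition into triples (and possibly one singleton) has one of the triples as its support. Hence $C$ has exactly one fixed point on $S_n/H$, and this point contributes $\chi_1\cdots\chi_r$. The other terms are corestrictions from proper subgroups of $C$. They are zero, because restriction to such a subgroup is surjective and its index is divisible by 3.

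The class $\theta$ defines a normalized invariant with values in $\mathcal H^r(\mathbb Z/3)$, which vanishes on $E$.

### 2.4. The results

Define $\mathbf U_n=\mathbf U_n'\oplus\mathbf U_n''$ as follows:

- $\mathbf U_n'=\bigoplus_{d=1}^m\mathbf I^{2d}$ if $\operatorname{char}k\ne2$, and $\mathbf U_n'=0$ otherwise;
- $\mathbf U_n''=\mathcal H^r(\mathbb Z/3)$ if $\operatorname{char}k\ne3$ and $n\equiv0,1\pmod3$, and $\mathbf U_n''=0$ otherwise.

Let $u_n$ be the invariant $(\phi_1,\dots,\phi_m,\theta)$, with the corresponding components omitted.

**Theorem 2.4.1.** *For every sheaf $M$, the map*
$$M(k)\oplus\operatorname{Hom}(\mathbf U_n,M)\longrightarrow\operatorname{Inv}_k(A_n,M),\qquad(c,f)\mapsto c+f\circ u_n,$$
*is bijective.*

The sheaf $\mathbf H_0^{\mathbb A^1}(X)$ represents the functor $M\mapsto M(X)$. So, with $U$ as in Proposition 1.3.1 (b), the theorem says that
$$\mathbf H_0^{\mathbb A^1}(U/A_n)\simeq\mathbb Z\oplus\mathbf U_n.$$

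Here is an explicit form, valid over any extension $F$ of $k$, perfect or not. Put $F[\omega]=F[X]/(X^2+X+1)$, and let $\sigma$ be its involution.

**Theorem 2.4.2.** *One has*
$$\operatorname{Inv}_F(A_n,M)=M(F)\oplus\bigoplus_{d=1}^mM_{-2d}(F)[2_\epsilon]\oplus\Theta,$$
*where the middle sum is omitted in characteristic 2, and $\Theta=\operatorname{Hom}(\mathbf U_n'',M^F)$. When $\mathbf U_n''\ne0$, the group $\Theta$ embeds in*
$$\{\beta\in M_{-r}(F[\omega]):\ 3_\epsilon\beta=0,\ \ \sigma\beta=(-1)^r\beta\},$$
*with equality if $n\geq6$ or if $M$ comes from a cycle module.*

For a cycle module, $2_\epsilon$ and $3_\epsilon$ act as $2$ and $3$. For example, over any field $F$, the normalized invariants with values in $K_j^M$ are given by the groups $K^M_{j-2d}(F)[2]$ and by the $(-1)^r$-eigenspace of $K^M_{j-r}(F[\omega])[3]$, with the same omissions.

**Corollary 2.4.3.** *Let $F$ be any field, and let $\mathcal C$ be a finite Galois module over $F$, of order prime to the characteristic. The group of invariants of $A_n$ with values in $H^j(-,\mathcal C)$ is*
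$$H^j(F,\mathcal C)\oplus\bigoplus_{d=1}^mH^{j-2d}(F,\mathcal C(-2d))[2]\oplus H^{j-r}(F,\mathcal C(-r)\otimes\varepsilon^r)[3].$$
*Here $\varepsilon$ is the character with values $\pm1$ giving the Galois action on $\mu_3$. The last term is omitted in characteristic 3 or if $n\equiv2\pmod3$.*

Indeed, replacing fields by their perfect closures changes neither side, and the $i$-th contraction of $\mathcal H^j(\mathcal C)$ is $\mathcal H^{j-i}(\mathcal C(-i))$.

*Remarks.* 1. For $\mathcal C=\mathbb Z/2$ we recover [Se 24, th. 3.4.1]. The class of $\phi_d$ in $\mathcal H^{2d}(\mathbb Z/2)$ is $w_{2d}(q)$, since both have the same restrictions to $E$ and $C$. For $M=\mathbf W$ we have $M_{-j}=\mathbf W$, $2_\epsilon=0$ and $3_\epsilon=1$, which gives [Se 24, th. 3.4.2].

2. In characteristic $\ne3$, the mod 3 invariants form a free $H^*(F,\mathbb Z/3)$-module. It has basis $\{1,\theta\}$ if $n\equiv0,1\pmod 3$, and $\{1\}$ otherwise.

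3. Odd permutations change $\theta$ into $-\theta$. So, in contrast with [Se 24, cor. 3.4.4], an invariant of an $A_n$-torsor need not be determined by the underlying étale algebra.

## §3. Detection

### 3.1. Statement

**Theorem 3.1.1.** *Let $a\in\operatorname{Inv}_k(A_n,M)$ be normalized. Assume that:*

(i) *if $\operatorname{char}k\ne2$, then $a$ vanishes on $E$;*

(ii) *if $\operatorname{char}k\ne3$, then $a$ vanishes on $C$ over $k(\mu_3)$.*

*Then $a=0$.*

We first show that $a$ vanishes on the Sylow subgroups. An auxiliary factor $G'$ is carried along for the sake of induction.

### 3.2. A constancy criterion

The following argument is the one behind the splitting principles of [Se 03] and [GH 22].

**Lemma 3.2.1.** *Let $a\in\operatorname{Inv}_k(G,M)$, and let $T$ be a $G$-torsor over a dense open set $Y$ of $\mathbb A^s_K$. For $x\notin Y$ of codimension 1, let $K_x$ be the fraction field of the henselization at $x$. If $a(T)$ is $0$ over every $K_x$, then $a$ takes the same value on all the fibres of $T$ at points of $Y(K)$.*

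Indeed, $a(T)\in M(Y)$ has no residues, so it belongs to $M(\mathbb A^s_K)=M(K)$.

### 3.3. The prime 2

Suppose that $\operatorname{char}k\ne2$. Let $D_s$ be the group of signed permutations of $e_1,\dots,e_s$ with an even number of sign changes. It acts on the $2s$ vectors $\pm e_i$ by even permutations, and $D_2$ acts as the Klein four-group.

For $s=[n/2]$, the index of $D_s$ in $A_n$ is the product of the odd integers $\leq n$. We may arrange that $D_2^m=E$. This use of $D_s$ is taken from [Se 24, §4.3].

**Proposition 3.3.1.** *An invariant $a$ of $D_s\times G'$ which vanishes on $D_2^{[s/2]}\times G'$ is zero.*

*Proof.* We may assume that $s\ge3$. By induction, applied to $D_{s-2}$ with auxiliary factor $D_2\times G'$, the invariant $a$ vanishes on $D_2\times D_{s-2}\times G'$.

Fix a $G'$-torsor $T'$ over $K$. By (1.1.2), we may assume that $K$ is infinite. The quotient $\mathbb A^s_K/D_s$ is an affine space, with coordinates $x_1\cdots x_s$ and the first $s-1$ elementary symmetric functions of the $x_i^2$. The action is free outside the hyperplanes $x_i=\pm x_j$. These hyperplanes form one orbit, and the stabilizer of $x_1=x_2$ is $D_2\times D_{s-2}$.

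We thus get a $D_s$-torsor over an open set $Y$ of the quotient. Over the field $K_x$ at the boundary divisor, it reduces to the decomposition group $D_2\times D_{s-2}$. So Lemma 3.2.1 applies to its product with $T'$. Every $D_s$-torsor $T$ over $K$ is a fibre, because the twist of $\mathbb A^s$ by $T$ is a vector space over an infinite field. Hence $a(T,T')=a(1,T')=0$.

### 3.4. Odd primes different from the characteristic

Suppose that $\ell$ is odd, $\ell\neq\operatorname{char}k$ and $\mu_\ell\subset k$. Let a finite group $Q$ act on a finite set $\Omega$. For $S\subset\Omega$, let $Q_S$ be the pointwise stabilizer of $S$.

**Lemma 3.4.1.** *An invariant $a$ of $(\mu_\ell^\Omega\rtimes Q)\times G'$ which vanishes on all the subgroups $\mu_\ell^S\times Q_S\times G'$ is zero.*

*Proof.* We use induction on $|\Omega|$, the case $\Omega=\emptyset$ being clear. For $i\in\Omega$ we have
$$\mu_\ell^\Omega\rtimes Q_{\{i\}}=(\mu_\ell^{\Omega-\{i\}}\rtimes Q_{\{i\}})\times\mu_\ell.$$
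By induction, $a$ vanishes on the product of this group with $G'$.

Fix a $Q$-torsor $T_0$ and a $G'$-torsor $T'$ over $K$. Let $B$ be the étale algebra obtained by twisting $K^\Omega$ by $T_0$. The quotient of $\mathbb G_m^\Omega\times T_0$ by $\mu_\ell^\Omega\rtimes Q$ is the torus $Y=R_{B/K}\mathbb G_m$, which is open in the affine space of $B$. This gives a torsor over $Y$. Since $H^1(K,R_{B/K}\mu_\ell)=B^\times/B^{\times\ell}$, every torsor over $K$ lifting $T_0$ is one of its fibres.

A point $x\notin Y$ of codimension 1 is an element of $B\otimes\kappa(x)$ which vanishes at exactly one geometric point of the spectrum of that algebra. This point is therefore rational over $\kappa(x)$, and by Hensel's lemma $\operatorname{Spec}B$ has a $K_x$-point. So, over $K_x$, our torsor reduces to some $\mu_\ell^\Omega\rtimes Q_{\{i\}}$, and Lemma 3.2.1 applies to its product with $T'$.

Finally, the fibre at $1\in B^\times$ is induced from $Q$, so the value of $a$ there is $0$ (take $S=\emptyset$).

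**Proposition 3.4.2.** *For any $n\ge0$, an invariant $a$ of $A_n\times G'$ which vanishes on $C_\ell\times G'$ vanishes on $P\times G'$, for every $\ell$-subgroup $P$ of $A_n$.*

*Proof.* We use induction on $n$, and may assume that $n\geq\ell$. Let $\Omega$ be the set of the $[n/\ell]$ cycles generating $C_\ell$. Then $\mu_\ell^\Omega\rtimes Q$ is an $\ell$-Sylow subgroup of $A_n$, where $Q$ is an $\ell$-Sylow subgroup of the alternating group of $\Omega$.

Let $S\subset\Omega$ and $n'=|\Omega-S|<n$. Consider the subgroup $A_{n'}\times\mu_\ell^S$ of $A_n$, where $A_{n'}$ permutes the cycles outside $S$. Let $C_\ell'$ be the analogue of $C_\ell$ in $A_{n'}$.

The orbits of $C_\ell'\times\mu_\ell^S$ on $\{1,\dots,n\}$ have $1$ or $\ell$ elements. This group is therefore conjugate in $S_n$ to a subgroup of $C_\ell$. It is even conjugate in $A_n$ to such a subgroup, since $C_\ell$ is normalized by an $(\ell-1)$-cycle, which is odd. So $a$ vanishes on $C_\ell'\times\mu_\ell^S\times G'$. By induction it vanishes on $Q_S\times\mu_\ell^S\times G'$, and Lemma 3.4.1 concludes.

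**Lemma 3.4.3.** *If $\ell\ge5$, every normalized invariant of $A_n$ vanishes on $C_\ell$.*

*Proof.* Expand its restriction as in Proposition 1.4.1. The $f_S$ are killed by $\ell$. Let $i\in S$, and identify the support of the $i$-th cycle with $\mathbb F_\ell$. Multiplication by $4$ on this support is an even permutation, being a square, and it normalizes $C_\ell$. It multiplies $f_S$ by $4^{\pm1}$. Hence $3f_S=0$, and $f_S=0$.

### 3.5. The characteristic

**Lemma 3.5.1.** *If $\operatorname{char}k=p>0$, every invariant $a$ of a $p$-group $P$ is constant.*

*Proof.* Let $Z\subset P$ be central of order $p$. Since $H^2(K,Z)=0$, the map $H^1(K,P)\to H^1(K,P/Z)$ is surjective. Its fibres are the orbits of $H^1(K,Z)$.

Twist a $P$-torsor $T$ by the Artin–Schreier covering of $\mathbb A^1_K$. This gives a torsor over $\mathbb A^1_K$ whose fibres run through the orbit of $T$. Since $M(\mathbb A^1_K)=M(K)$, the invariant $a$ is constant on that orbit. So $a$ comes from $P/Z$, and we conclude by induction.

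### 3.6. End of the proof of Theorem 3.1.1

By §§3.3–3.5, for every prime $\ell$, the invariant $a$ vanishes over $k(\mu_\ell)$ on an $\ell$-Sylow subgroup $P$ of $A_n$.

Let $T$ be an $A_n$-torsor over $K$. The étale scheme $T/P$ has a closed point of degree prime to $\ell$, and $T$ reduces to $P$ over its residue field. Adjoining $\mu_\ell$ keeps the degree prime to $\ell$. Thus $a(T)$ satisfies the hypothesis of Proposition 1.5.2.

If $M$ is a contraction, it follows that $a(T)=0$, and the proof is complete.

In general we use [STZ 26, th. 1]: *for every field $k$ and every $n\geq 2$, the field $k(x_1,\dots,x_n)^{A_n}$ is purely transcendental over $k$.* By Proposition 1.5.2 (b), the value of $a$ on the generic torsor over this field lies in $M(\mathbb A^n_k)=M(k)$. By Proposition 1.3.1 (a), $a$ is constant. Being normalized, it is $0$.

## §4. Proofs of Theorems 2.4.1 and 2.4.2

### 4.1. The values of $\phi_d$

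Suppose that $\phi_d$ takes its values in $\mathbf I^j$, with $0\le j<2d$. Its image in $\mathbf I^j/\mathbf I^{j+1}=\mathcal H^j(\mathbb Z/2)$ vanishes on $E$, by (2.2.1), and on $C$. This sheaf is a contraction, and Theorem 3.1.1 shows that the image is $0$. By induction on $j$, the values of $\phi_d$ lie in $\mathbf I^{2d}$.

### 4.2. Restriction to $E$

**Proposition 4.2.1.** *Suppose that $\operatorname{char}k\ne2$, and let $a$ be a normalized invariant of $A_n$. There are unique $g_d\in\operatorname{Hom}(\mathbf I^{2d},M)$ such that*
$$a|_E=\sum_{d=1}^mg_d\big(e_d(\pi_1,\dots,\pi_m)\big).$$

*Proof.* By Proposition 1.4.1 and (1.2.3), we have a unique expansion $a|_E=\sum_Zf_Z(Z)$. Here $Z$ runs over the square-free monomials of positive degree in the $X_i$ and $Y_i$, and $f_Z\in\operatorname{Hom}(\mathbf I^{\deg Z},M)$.

Fix $i$ and write $X,Y$ for $X_i,Y_i$. A 3-cycle on the support of $E_i$ normalizes $E$, and acts on torsors by $(x_i,y_i)\mapsto(y_i,x_iy_i)$. Since $Y^2=-2Y$, its effect is
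$$X\mapsto Y,\qquad Y\mapsto X+Y+XY,\qquad XY\mapsto-2Y-XY.$$
Let $Z$ be a monomial, possibly $1$, which involves neither $X$ nor $Y$. The invariance of $a|_E$ and the comparison of the coefficients of $ZX$ and $ZY$ give
$$f_{ZX}=f_{ZY},\qquad f_{ZY}=f_{ZX}+f_{ZY}-f_{ZXY}\circ2,$$
where $2$ denotes multiplication by $2$ from $\mathbf I^{j}$ to $\mathbf I^{j+1}$. Hence $f_{ZX}=f_{ZY}=f_{ZXY}\circ2$.

For $J\subset\{1,\dots,m\}$, let $f_J$ be the coefficient of $\prod_{i\in J}X_iY_i$. Applying the preceding relations for each $i$, we find
$$a|_E=\sum_{J\neq\emptyset}f_J\Big(\prod_{i\in J}(2X_i+2Y_i+X_iY_i)\Big)=\sum_{J\neq\emptyset}f_J\Big(\prod_{i\in J}\pi_i\Big).$$
The exchange of two of the four-element sets is an even permutation, so $f_J$ depends only on $|J|$. This proves existence. Uniqueness holds because $g_d$ is necessarily the coefficient of $X_1Y_1\cdots X_dY_d$.

### 4.3. Restriction to $C$

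**Proposition 4.3.1.** *Suppose that $\operatorname{char}k\ne3$, and put $k'=k(\mu_3)$. Let $a$ be a normalized invariant of $A_n$.*

(a) *If $n\equiv2\pmod3$, then $a$ vanishes on $C$ over $k'$.*

(b) *Otherwise, there is a unique $f\in\operatorname{Hom}(\mathcal H^r(\mathbb Z/3),M)$ such that $a|_C=f(\chi_1\cdots\chi_r)$ over $k'$.*

*Proof.* Over $k'$, expand $a|_C$ as in Proposition 1.4.1. Let $\tau_i$ be a transposition in the support of the $i$-th cycle. It changes the sign of $f_S$ if $i\in S$, and fixes $f_S$ otherwise.

Let $i\in S$. If there is an index $j\notin S$, the even permutation $\tau_i\tau_j$ shows that $f_S=-f_S$, so $f_S=0$. If $n\equiv2\pmod 3$, the same conclusion follows for every $S$, using the product of $\tau_i$ with the transposition of the two fixed points of $C$. This proves (a).

In case (b), only $S=\{1,\dots,r\}$ remains. Since $\mathbf K_r^M/3\simeq\mathcal H^r(\mathbb Z/3)$ over $k'$, there is a unique morphism $f'$ over $k'$ with $a|_C=f'(\chi_1\cdots\chi_r)$. By uniqueness, $f'$ commutes with $\operatorname{Gal}(k'/k)$. If $k'\ne k$, Proposition A.1.1 shows that $f'$ comes from a unique morphism over $k$.

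### 4.4. Conclusion

*Proof of Theorem 2.4.1.* Let $a$ be normalized. Take $g_d$ and $f$ as in Propositions 4.2.1 and 4.3.1, omitting those which do not occur in $\mathbf U_n$. The $\phi_d$ vanish on $C$, and $\theta$ vanishes on $E$. By (2.2.1) and Proposition 2.3.1, the invariant
$$a-\sum_dg_d\circ\phi_d-f\circ\theta$$
satisfies the hypotheses of Theorem 3.1.1, so it is $0$. This proves surjectivity. Injectivity follows from the uniqueness assertions in the same two propositions.

*Proof of Theorem 2.4.2.* By Corollary 1.3.2, it is enough to apply Theorem 2.4.1 to $M^F$. By (1.2.1) and (1.2.3), $\operatorname{Hom}(\mathbf I^{2d},M^F)=M_{-2d}(F)[2_\epsilon]$.

Over $k'$, a choice of $\omega$ identifies the morphisms $\mathcal H^r(\mathbb Z/3)\to M^F$ with the elements $\beta\in M_{-r}(F\otimes_kk')[3_\epsilon]$. This settles the case $k'=k$, where $F[\omega]=F\times F$.

Suppose that $k'\neq k$. Replacing $\omega$ by $\omega^{-1}$ multiplies the identification by $(-1)^r$. So the morphisms commuting with $\sigma$ are those for which $\sigma\beta=(-1)^r\beta$. Proposition A.1.1 gives the embedding of $\Theta$, and gives equality when $r\ge2$. For a cycle module, the norm for $k'/k$ shows that $M[3]$ satisfies Galois descent from $k'$ to $k$, so equality holds for every $r$.

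## §5. Coefficients of $p$-power order in characteristic $p$

### 5.1. Statement

Let $F$ be any field of characteristic $p>0$. Fix $j\ge0$ and $s\geq1$, and put $\nu(K)=K_j^M(K)/p^s$.

By the Bloch–Kato–Gabber theorem [BK 86], $\nu(L)^{\operatorname{Gal}(L/K)}=\nu(K)$ for every Galois extension $L/K$. The only groups $H^i(K,\mathbb Z/p^s(j))$ which can be nonzero are $\nu(K)$, for $i=j$, and
$$\mathsf H(K)=H^1(K,\nu(K_{\rm sep})),$$
for $i=j+1$; see [To 22, §1].

Invariants of $G$ with values in $\nu$ are constant, since $\nu(K)\to\nu(K_{\rm sep})$ is injective. For $\mathsf H$, a homomorphism $\psi:G\to\nu(F)$ defines a normalized invariant $a_\psi$. It sends a homomorphism $\operatorname{Gal}(K_{\rm sep}/K)\to G$ to the class of its composite with $\psi$.

**Theorem 5.1.1.** *For every finite group $G$, this construction gives an isomorphism*
$$\mathsf H(F)\oplus\operatorname{Hom}\big(G,K_j^M(F)/p^s\big)\xrightarrow{\ \sim\ }\operatorname{Inv}_F(G,\mathsf H).$$

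**Corollary 5.1.2.** *All invariants of $A_n$ with values in $\mathsf H$ are constant, unless $p=3$ and $n\in\{3,4\}$. In those two cases the normalized invariants form the group $\nu(F)[3]$.*

**Corollary 5.1.3.** *In characteristic 2, all invariants of $A_n$ with values in the Witt group of bilinear forms, or of quadratic forms, are constant.*

Indeed, these Witt groups have separated filtrations whose quotients are the groups $\nu$, respectively $\mathsf H$, with $s=1$ and $j\geq0$; see [Ka 82], [EKM 08].

### 5.2. Proof of Theorem 5.1.1

We use Milnor's specialization map $\nu(K(t))\to\nu(K)$ attached to the uniformizer $t$. It is natural in $K$, and is the identity on $\nu(K)$.

A first consequence is that $\mathsf H(K)\to\mathsf H(K(t))$ is injective. Indeed, a class of $\mathsf H(K)$ is inflated from some $H^1(\operatorname{Gal}(K_1/K),\nu(K_1))$, inflation is injective, and $\nu(K_1)$ is an equivariant direct summand of $\nu(K_1(t))$. As in Proposition 1.3.1 (a), an invariant is therefore determined by its value on the generic torsor.

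Let $V$ be the regular representation of $G$. Put $L=F(V)$ and $L_2=F(V\times V)$. Let $a$ be a normalized invariant, with generic value $\alpha\in\mathsf H(L^G)$. This value dies in $L$, so $\alpha\in H^1(G,\nu(L))$ by inflation–restriction. The two pull-backs of the generic torsor to $L_2^G$ are isomorphic. Hence $\alpha$ is *balanced*, in the terminology of [BM 13]:

(5.2.1) $\quad p_1^*\alpha=p_2^*\alpha\quad$ in $H^1(G,\nu(L_2))$.

Let $P$ be a $p$-Sylow subgroup of $G$. It acts unipotently on $V$. So there are linear coordinates $t_1,\dots,t_N$ such that $P$ fixes each $t_i$ modulo $t_1,\dots,t_{i-1}$.

Let $K$ be an extension of $F$ on which $P$ acts by $F$-automorphisms. Specializing successively at $t_1=0,\dots,t_N=0$ gives a retraction
$$\rho_K:\nu(K(V))\to\nu(K).$$
It is natural in $K$. It is also $P$-equivariant, since at each step $P$ fixes the uniformizer.

Write $L_2=L(V)$, with $L$ embedded by $p_1^*$. Then $\rho_L\circ p_1^*$ is the identity, while $\rho_L\circ p_2^*$ is $\rho_F$ followed by $\nu(F)\to\nu(L)$. Applying $\rho_L$ to the restriction of (5.2.1) to $P$, we see that $\alpha|_P$ comes from $H^1(P,\nu(F))$.

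The image of $\alpha$ in $H^1(G,\nu(L)/\nu(F))$ thus vanishes on $P$. Since the coefficients are killed by $p^s$, this image is $0$. So $\alpha$ comes from some $\psi\in H^1(G,\nu(F))=\operatorname{Hom}(G,\nu(F))$, and $a=a_\psi$.

Finally, if $a_\psi=0$, the retraction $\rho_F$ shows that $\psi|_P=0$. Hence $\psi=0$.

## Appendix. Descent from $k(\mu_3)$ to $k$

### A.1. Statement

Suppose that $\operatorname{char}k\ne3$ and that $k'=k(\omega)$ has degree 2 over $k$, with automorphism $\sigma$. Let $r\geq1$ and $\mathcal H=\mathcal H^r(\mathbb Z/3)$.

**Proposition A.1.1.** *Let $f':\mathcal H\to M$ be a morphism over $k'$ which commutes with $\sigma$. It comes from at most one morphism $f$ over $k$. Such an $f$ exists in each of the following cases:*

(i) $r\ge2$;

(ii) *$r=1$, and the invariant $\chi\mapsto f'(\chi)$ of $\mathbb Z/3$ over $k'$ comes from an invariant $b$ over $k$.*

In case (ii) we may assume that $b$ is normalized. The difficulty is that $M$ need not have transfers.

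Write $M'=M^{k'}$ and $\mathcal H'=\mathcal H^{k'}$. Let $\iota:M\to M'^{\,\sigma}$ be the natural map, with kernel $N$ and cokernel $N_1$. The sheaves $N$ and $N_1$ vanish on all $k'$-schemes. We have $\mathcal H=\mathcal H'^{\,\sigma}$, and $f'$ defines a morphism $\mathcal H\to M'^{\,\sigma}$, still denoted by $f'$. We are looking for $f$ with $\iota f=f'$.

### A.2. Sheaves which vanish over $k'$

Let $\mathbb S=R_{k'/k}\mathbb G_m\subset\mathbb A^2_k$. The *axes* of $\mathbb S^r$ are the $r$ copies of $\mathbb S$ obtained by setting all coordinates but one equal to $1$.

**Lemma A.2.1.** *Let $P$ be a sheaf which vanishes on all $k'$-schemes.*

(a) *If $Y$ is the Weil restriction of a dense open subset of an affine space over $k'$, then $P(Y)=P(k)$.*

(b) *A class in $H^1(\mathbb S^r,P)$ which vanishes on each axis is zero.*

*Proof.* (a) The scheme $Y$ is open in an affine space. Over $k'$, each component of codimension 1 of the complement is moved by $\sigma$. So the function field of each boundary divisor of $Y$ contains $k'$. The sheaf $P_{-1}$ vanishes on these fields, and a section of $P$ over $Y$ has no residues.

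(b) Put $X=(\mathbb A^2-0)^r$. At a point of $X-\mathbb S^r$ the norm form of $k'/k$ is isotropic, so the residue field contains $k'$. Thus $\mathbb S^r$ and $X_{k'}$ form a Nisnevich covering of $X$. Its Čech spectral sequence gives $H^1(X,P)=H^1(\mathbb S^r,P)$, compatibly with restriction to the axes.

For $Y$ smooth, the Mayer–Vietoris sequence gives a natural decomposition
$$H^1(Y\times(\mathbb A^2-0),P)=H^1(Y,P)\oplus P_{-2}(Y).$$
If $Y$ is a power of $\mathbb A^2-0$, then $P_{-2}(Y)=P_{-2}(k)$, by (1.1.2). By induction on $r$, $H^1(X,P)$ is the direct sum of $r$ copies of $P_{-2}(k)$, each detected by the corresponding axis.

### A.3. Proof of Proposition A.1.1

Use $\omega$ to identify $\mathcal H$ with $\mathbf K_r^M/3$ over $k'$. Define $\xi\in\mathcal H(\mathbb S^r)$ by
$$\xi(x_1,\dots,x_r)=(1+\sigma)\{x_1,\dots,x_r\}.$$
It vanishes when one of the $x_i$ is $1$. If $K$ does not contain $k'$, the values of $\xi$ generate $\mathcal H(K)$.

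*Uniqueness.* The difference of two solutions is a morphism $\mathcal H\to N$. By Lemma A.2.1 (a), it sends $\xi$ to a constant, which is $0$ as one sees at $(1,\dots,1)$. So it is $0$ on the fields not containing $k'$. On the other fields, $N$ itself is $0$.

*Lifting $f'(\xi)$.* We claim that there is $\Psi\in M(\mathbb S^r)$ with $\iota\Psi=f'(\xi)$.

In case (ii), $\xi$ is the class of a $\mathbb Z/3$-torsor over $\mathbb S$, and we take $\Psi=b(\xi)$.

In case (i), the image of $f'(\xi)$ in $N_1(\mathbb S^r)=N_1(k)$ is $0$, as one sees at $(1,\dots,1)$. So $f'(\xi)$ is a section of $M/N$. The obstruction to lifting it lies in $H^1(\mathbb S^r,N)$. Since $r\ge2$, $\xi$ vanishes on every axis, and the obstruction is $0$ by Lemma A.2.1 (b).

After subtracting an element of $N(k)$, we may assume that $\Psi(1,\dots,1)=0$.

*Relations.* The element $3\Psi$ is a section of $N$ over $\mathbb S^r$. The defect of additivity of $\Psi$ in any one variable is a section of $N$ over $\mathbb S^{r+1}$. By Lemma A.2.1 (a) these sections are constant, and they vanish at $(1,\dots,1)$. Hence $\Psi$ is multilinear and killed by 3.

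Likewise, on the locus $x_i+x_{i+1}=1$, the element $\Psi$ is a section of $N$, hence a constant in $N(k)$. Evaluate it over $k(t)$, at a point with $x_i=t^3$. By multilinearity the result is $0$, so the constant is $0$. Thus $\Psi$ satisfies the Steinberg relation.

*Construction of $f$.* If $K$ does not contain $k'$, these relations show that $\Psi$ defines a homomorphism
$$g_K:\mathcal H'(K)=K_r^M(K\otimes_kk')/3\longrightarrow M(K),\qquad\text{with }\ \iota g_K=f'\circ(1+\sigma).$$
If $K$ contains $k'$, then $\iota$ is bijective on $K$, and we define $g_K$ by this last formula. The maps $g_K$ are natural in $K$.

It remains to check the condition of (1.1.3), and we may do so for a henselian discrete valuation ring $R$. If the residue field contains $k'$, so does $R$. The condition then holds because $f'$ is a morphism. Otherwise $R\otimes_kk'$ is a discrete valuation ring, and $\mathcal H'(R)$ is generated by symbols of units. On such a symbol, $g$ is the value of $\Psi$ at a point of $\mathbb S^r(R)$. This value lies in $M(R)$ and is compatible with specialization.

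So $g:\mathcal H'\to M$ is a morphism of sheaves. On $\mathcal H$ we have $1+\sigma=2=-1$. Hence $f=-g|_{\mathcal H}$ satisfies $\iota f=f'$.
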